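\documentclass[a4paper]{article}
\usepackage{amsfonts,latexsym}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\mon}{\langle E\rangle}

\title{Large and small degrees of systems of parameters
for the invariants of a binary form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the divisibility condition of Brouwer, Draisma and Popoviciu
on the degrees of a system of parameters for the invariants of a binary
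form of degree $n$ is sufficient when all degrees are at least
$\frac12n^2+1024n$, and that the quadratic order cannot be lowered.
We also show that there is always a system of parameters with degrees
less than $2048n$.
\end{abstract}

\section{Degree sequences}
Let $V_n$ be the space of complex binary forms of degree $n\ge3$, and let
$I=\bigoplus I_d$ be its ring of $\SL_2$-invariants. This ring has
dimension $n-2$. A {\em homogeneous system of parameters} (hsop) consists of
$n-2$ homogeneous invariants of positive degree that generate a subalgebra
over which $I$ is a finite module. Brouwer, Draisma and Popoviciu
\cite[Theorem 3.4]{BDP} proved that the degrees $d_1,\ldots,d_{n-2}$ of
a hsop satisfy the following condition.
\begin{itemize}
\item[(D)] For odd $n$: all $d_i$ are even, and for each $t>1$ at least
$\lfloor(n-1)/t\rfloor$ of them are multiples of $2t$.
For even $n$: for each $t>1$ at least $\lfloor(n-1)/t\rfloor$ of the $d_i$
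are multiples of $t$, and if $n\equiv2\pmod4$ then at least $n/2$ are even.
\end{itemize}
They conjectured that (D) is also sufficient when all $d_i$ are large
\cite[Conjecture 3.5]{BDP}, and determined all degree sequences for $n\le8$.

Here we prove that conjecture, and find the order of magnitude of `large'.
Condition (D) is sufficient when all $d_i$ are at least $\frac12n^2+1024n$
(Theorem~\ref{main}), while for $n\ge200$ it is not sufficient that all
$d_i$ be at least $n^2/100$ (Proposition~\ref{lower}).

We also treat small degrees. Dixmier \cite{Di} conjectured that, apart from
some small $n$, there is a hsop with certain specific degrees, all at most
$2n-2$. For a partial result see Abdesselam \cite{Ab}. We do not prove this
conjecture, but obtain its bound up to a constant factor: for every $n$ there
is a hsop with degrees $1024\,i$, $n+1\le i\le 2n-2$ (Theorem~\ref{linear}).
So the nullcone is defined in degree $O(n)$ and $I$ is generated in degree
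$O(n^2)$. The best earlier bounds that we know of are Derksen's $O(n^3)$
for the nullcone \cite{De}, and Jordan's $n^6$ for the generators
(\cite{Jo}, see also \cite{DK}). The constants below have not been optimized.

\section{The criteria of Hilbert and Dixmier}
Put $X=\mathop{\rm Spec}I$ and let $\pi:V_n\to X$ be the quotient map.
The {\em nullforms} are the forms in $\pi^{-1}(0)$, that is, the forms
having a root of multiplicity more than $n/2$. A form is {\em stable} if all
multiplicities are less than $n/2$. Each $z\ne0$ in $X$ is the image of a
unique closed orbit, which is the orbit of a stable form or, for $n=2k$,
of a multiple of $x^ky^k$. By Hilbert \cite{Hi}, $n-2$ homogeneous
invariants form a hsop if and only if their common zeros are precisely the
nullforms. For degrees one has the following.

\begin{Proposition}\label{dixmier}
{\rm (Dixmier \cite{Di}; see \cite[Proposition 5.1]{BDP})}
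Let $d_1,\ldots,d_{n-2}$ be positive integers. Suppose that for each set $J$
of indices the common zero set in $X$ of the spaces $I_{d_j}$, $j\in J$, has
dimension at most $n-2-|J|$. Then there is a hsop with degrees
$d_1,\ldots,d_{n-2}$. \qed
\end{Proposition}

For $z\ne0$ let $S(z)$ be the set of $d\ge1$ such that some invariant of
degree $d$ is nonzero at $z$, and put $e(z)=\gcd S(z)$. These are the degree
monoid and degree period studied by B\"urgisser and Ikenmeyer \cite{BI}.
Since $I$ is finitely generated, $e(z)$ takes finitely many values.
For $z=\pi(f)$ we also write $S(f)$ and $e(f)$. They depend only on the
$\GL_2$-orbit of $f$.

\begin{Lemma}\label{cover}
Let $d_1,\ldots,d_{n-2}$ be positive integers. Suppose that there is a finite
collection of closed subsets of $X$ such that each $z\ne0$ lies in a member
of dimension at most $\#\{i\mid d_i\in S(z)\}$. Then there is a hsop with
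degrees $d_1,\ldots,d_{n-2}$.
\end{Lemma}
\Proof
The nonzero points of the zero set in Proposition~\ref{dixmier} are covered
by members of dimension at most $n-2-|J|$.
\qed

\medskip
So we have to study $S(f)$. The form that is not stable is easily dealt with.

\begin{Lemma}\label{half}
Let $n=2k$ and $f=x^ky^k$. Then $S(f)$ contains all multiples of $e(f)$ that
are at least $n$.
\end{Lemma}
\Proof
The invariant $(f,f)_n$ of degree 2 is nonzero. If $k$ is odd, then
$f(y,-x)=-f(x,y)$, so that $e(f)=2$. If $k$ is even, use also the
catalecticant, which has odd degree $k+1$ and is nonzero at $f$.
\qed

\medskip
For a stable form we write $f=\prod_{i=1}^\rho\ell_i^{r_i}$, with pairwise
independent linear forms $\ell_i$ and $r_1\ge\cdots\ge r_\rho\ge1$, and put
\[
h=\ell_1\cdots\ell_\rho,\qquad r=r_1,\qquad \mu=n-2r.
\]
Then $\mu\ge1$ and $3\le\rho\le n-r+1$.

\section{The divisibility condition}
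Let $X_t$ be the common zero set in $X$ of all $I_d$ with $t\nmid d$.
Thus $z\in X_{e(z)}$. In \cite{BDP} condition (D) is derived from certain
subspaces of $V_n$ spanned by monomials. We show that these subspaces account
for all of $X_t$. Note that if $U$ is spanned by $s+1\ge2$ monomials, then
$\overline{\pi(U)}$ has dimension at most $s$, because the diagonal torus
acts on $U$ with general orbits of dimension 1.

\begin{Lemma}\label{fixed}
Let $d_1,\ldots,d_{n-2}$ satisfy {\rm(D)}, and let $t=e(z)$ for some $z\ne0$.
Then at least $\dim X_t$ of the $d_i$ are divisible by $t$.
\end{Lemma}
\Proof
If $n$ is even put $\tau=t$. If $n$ is odd then $t$ is even, and we put
$\tau=t/2$. For $\tau=1$ all $d_i$ are divisible by $t$, so assume $\tau>1$.

Let $\zeta$ be a primitive $t$-th root of unity, and let $f$ have a closed
orbit, with $0\ne\pi(f)\in X_t$. Then $\pi(\zeta f)=\pi(f)$, so that
$\zeta f=f\circ g$ for some $g\in\SL_2$. Replacing $g$ by its semisimple
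part, and moving $f$ in its orbit, we may assume that
$g=\mathop{\rm diag}(\lambda,\lambda^{-1})$. Then $\lambda^{n-2i}=\zeta$ for
each monomial $x^{n-i}y^i$ occurring in $f$. At least two monomials occur,
since otherwise $i=n/2$ and $\zeta=1$. So $\lambda^2$ has finite order
$s\le n$, and all $i$ that occur are congruent modulo $s$ to a single $j$
with $0\le j<s$. The monomials with $i\equiv j\pmod s$ span a space whose
image in $X$ has dimension at most $\lfloor(n-j)/s\rfloor$. Finitely many
such images cover $X_t$.

For even $n$ the number $\zeta$, and for odd $n$ the number $\zeta^2$, is a
power of $\lambda^2$. Hence $\tau\mid s$. It follows that
$\lfloor(n-j)/s\rfloor\le\lfloor(n-1)/\tau\rfloor$, unless $s=\tau$, $j=0$
and $s\mid n$. In that case $\zeta^2=\lambda^{2n}=1$, so $t=s=2$ and $n$ is
even. Then $-1=\zeta=(-1)^{n/2}$, so $n\equiv2\pmod4$, and the dimension is
at most $n/2$. In all cases (D) provides enough multiples of $t$.
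\qed

\section{Three rational covariants}
Fix a stable form $f$. Let $\Gamma_1$ be the finite group of all
$\gamma\in\SL_2$ for which $f\circ\gamma$ is a multiple of $f$.
A homogeneous rational function $\theta$ on $\C^2$ has {\em weight} $w$ if its
degree is $-2w$. For $p\in\PP^1$ let $\ord_p\theta$ be its order along the
line $p$.

For $\ell=ax+by$ put $\ell^\perp=(-b,a)$. Consider the vector field
\[
\eta(u)=\frac{(-f_y(u),f_x(u))}{nf(u)}
=\frac1n\sum_i\frac{r_i\,\ell_i^\perp}{\ell_i(u)}\qquad(u\in\C^2).
\]
It is determined by $\det(u,\eta)=1$ and $Df(u)\eta=0$, and so commutes with
$\Gamma_1$. A prime denotes differentiation along $\eta$, which raises the
weight by 1. If $p$ is not a root of $f$, then $\eta$ is regular along $p$ and
transversal to it, so that $\ord_p\theta'=\ord_p\theta-1$ when
$\ord_p\theta>0$. Define $\Gamma_1$-invariant functions $q_j$ of weight $j$ by
\[
f(u+z\eta(u))=f(u)\sum_{j\ge0}q_j(u)z^j .
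\]
Then $q_0=1$ and $q_1=0$. Put $J=q_3^2/q_2^3$.

Part (iv) of the next lemma is a form of the theorem that a binary form is
determined by its signature curve, due to Olver \cite{Ol}; see also
Berchenko and Olver \cite{BO}. We include a proof.

\begin{Lemma}\label{sign}
(i) The function $h^jq_j$ is a polynomial, and $q_2$ has a pole of order
exactly $2$ at each root of $f$.

(ii) $q_2'=3q_3$ and $q_3'=4q_4-\frac{2(n-2)}nq_2^2$.

(iii) $J$ is not constant, and $q_2,q_3$ are algebraically independent.

(iv) $\C(q_2,q_3,q_4)$ is the field of all $\Gamma_1$-invariant rational
functions on $\C^2$.
\end{Lemma}
\Proof
(i) We have $\sum q_jz^j=\prod(1+zt_i)^{r_i}$ with
$t_i=\ell_i(\eta)/\ell_i(u)$. Since $\ell_i(\ell_i^\perp)=0$, each $ht_i$ is
a polynomial. Further, $2n(n-1)f^2q_2=f_{xx}f_{yy}-f_{xy}^2$, and the Hessian
vanishes to order exactly $2r_i-2$ at the $i$-th root.

(ii) Let $u=u(s)$ be an integral curve of $\eta$. From $\det(u,u')=1$ we get
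$u''=-Qu$ for some function $Q$. Differentiate $P(z)=f(u+zu')/f(u)$ with
respect to $s$. As $f(u)$ is constant, Euler's identity gives
$P'=P_z-zQ(nP-zP_z)$, that is,
\[
q_j'=(j+1)q_{j+1}-(n-j+1)Q\,q_{j-1}.
\]
For $j=1$ this says that $Q=2q_2/n$. Now take $j=2,3$.

(iii) The form $h^2q_2$ has degree $2\rho-4>0$ and no root in common with $f$.
At a zero of order $c$ the function $q_3$ has order $c-1$, so $J$ has a pole.
A relation between $q_2$ and $q_3$ could be taken weighted homogeneous, and
would make $J$ constant.

(iv) Let $\Sigma$ be the closure of the image of $(q_2,q_3,q_4)$. By (iii)
this is a surface, and near a general point it is the graph of a holomorphic
function of the first two coordinates. Let $u(s)$ and $\tilde u(s)$ be the
integral curves that start at two preimages of this point. By (ii), the pair
$(q_2,q_3)$ satisfies the same system of two first order differential
equations along both curves, with the same initial values. So
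$q_2(u(s))=q_2(\tilde u(s))$, and both curves solve the same linear equation
$u''=-Qu$. Let $\gamma\in\SL_2$ map $u(0),u'(0)$ to
$\tilde u(0),\tilde u'(0)$. Then $\tilde u(s)=\gamma u(s)$. The function
$(f\circ\gamma)/f$ on $\PP^1$ is constant along $u(s)$, hence constant, and
$\gamma\in\Gamma_1$. So the general fibre is a single $\Gamma_1$-orbit, which
proves (iv).
\qed

\medskip
Put $A=\C[q_2,q_3]$ and $B=\C[q_2,q_3,q_4]$. We need a common denominator of
small weight for many elements of the field of fractions of $B$.

\begin{Lemma}\label{conductor}
There is a nonzero $\phi\in B$ of weight $w_0\le32n$ with the following
property. If $\theta$ is $\Gamma_1$-invariant of weight $w$, where
$0\le w\le3n$, and $h^wf^3\theta$ is a polynomial, then $\phi\theta\in B$.
\end{Lemma}
\Proof
We have $B=\C[T_2,T_3,T_4]/(G)$, where $G$ is irreducible and weighted
homogeneous, say of weight $W$. The part of $B$ of weight at most $N$ has
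dimension asymptotic to $WN^2/48$. Multiplication by $h^w$ embeds the part
of weight $w$ in $V_{(\rho-2)w}$. Comparing dimensions, we find
$W\le24(\rho-2)$.

Let $\phi_0$ be the value of $\partial G/\partial T_4$ at $(q_2,q_3,q_4)$.
It is nonzero and has weight $W-4$. We use the classical fact that
\begin{equation}\label{euler}
\phi_0\chi\in B\quad\mbox{for all $\chi\in\mathop{\rm Frac}B$ that are
integral over $A$.}
\end{equation}
Indeed, view $G$ as a polynomial $G(T)\in A[T]$ with root $q_4$.
By Kronecker's lemma the coefficients of $G(T)/(T-q_4)$ are integral over $A$.
So the trace of $\chi\,G(T)/(T-q_4)$ over $\mathop{\rm Frac}A$ lies in $A[T]$.
Its value at $T=q_4$ is $\phi_0\chi$.

Next, a function $\chi$ of weight $N\ge0$ is integral over $A$ if
\begin{equation}\label{orders}
\ord_p\chi\ge N\min(\tfrac12\ord_pq_2,\tfrac13\ord_pq_3)
\quad\mbox{for all }p\in\PP^1 .
\end{equation}
For then $\chi^6/q_2^{3N}$ is integral over $\C[J]$, and its quotient by $J^N$
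is integral over $\C[1/J]$. So the $i$-th coefficient of its minimal
polynomial over $\C(J)$ is a polynomial in $J$ of degree at most $Ni$, and
lies in $A$ after multiplication by $q_2^{3Ni}$. This gives an integral
equation for $\chi^6$. The minimum in (\ref{orders}) equals $-1$ at a root of
$f$, equals $(c-1)/3$ at a zero of $q_2$ of order $c$, and is 0 elsewhere.

Put $\omega=q_2^4J'=2q_2q_3q_3'-9q_3^3$, a nonzero element of $B$ of weight 9.
At a root of $f$ the function $J$ is regular. So is $J'$, since in the
coordinate $z=y/x$ we have $J'=x^{-2}\,dJ/dz$, and similarly in the other
chart. Hence $\omega$ has order at least $-8$ there. At a zero of $q_2$ of
order $c$ it has order at least $3c-3$.

For $\theta$ as in the lemma, put $\chi=\omega^{3r}q_2^{3n}\theta$, of weight
$N=27r+6n+w$. Its order at a root of $f$ is at least $-24r-6n-w-3r=-N$.
Its order at a zero of $q_2$ of order $c$ is at least
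$(9r+3n)(c-1)\ge N(c-1)/3$, and it is regular elsewhere.
So $\chi$ is integral over $A$, and it lies in $\mathop{\rm Frac}B$ by
Lemma~\ref{sign}(iv). By (\ref{euler}) we can take
$\phi=\phi_0\omega^{3r}q_2^{3n}$. Its weight is at most
$24(n-r)+27r+6n\le32n$.
\qed

\section{The degrees at a stable form}
We keep the form $f$. Let $g$ be a variable $2\times2$ matrix, with columns
$u,v$ and determinant $\Delta$, and write
\[
(f\circ g)(x,y)=f(xu+yv)=\sum_{i=0}^na_i(g)\,x^{n-i}y^i .
\]
Let $R_d$ be the space spanned by the monomials of degree $d$ in the functions
$a_i$. Averaging a polynomial on $V_n$ over $\SU(2)$ yields an invariant.
Therefore $d\in S(f)$ as soon as some element of $R_d$ has nonzero integral
over $\SU(2)$.

The finite group $\Gamma=\{\gamma\in\GL_2\mid f\circ\gamma=f\}$ acts by
$g\mapsto\gamma g$, and fixes the $a_i$. It has the same image in
${\rm PGL}_2$ as $\Gamma_1$. With $\phi$ and $w_0$ as in
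Lemma~\ref{conductor}, put
\[
D=w_0+3n\le35n,\qquad \Phi_0=f^D\phi,\qquad \Phi(g)=\Delta^{w_0}\Phi_0(u).
\]
Then $\Phi_0$ is a binary form of degree $M=nD-2w_0$, and $\Phi$ is a
$\Gamma$-invariant polynomial of degree $nD$ in the entries of $g$.

\begin{Lemma}\label{phi}
If $P(g)$ is a $\Gamma$-invariant homogeneous polynomial of degree $3n$, then
$\Phi P\in R_{D+3}$.
\end{Lemma}
\Proof
Put $\xi=a_1/(na_0)$. Then $v=\xi u+\Delta\eta(u)$, as one sees by applying
$\det(u,\cdot)$ and $Df(u)$. Hence
\[
a_0\sum_j\Delta^jq_j(u)z^j=f((1-z\xi)u+zv)=\sum_ia_i(1-z\xi)^{n-i}z^i,
\]
which shows that $a_0^j\Delta^jq_j(u)\in R_j$. Therefore
$a_0^w\Delta^wb(u)\in R_w$ for all $b\in B$ of weight $w$.

Substituting $v=\xi u+\Delta\eta(u)$ in $P$ we obtain
\[
P/a_0^3=\sum_{i+w\le3n}\xi^i\Delta^w\theta_{iw}(u),
\]
where $\theta_{iw}$ has weight $w$. As $h\eta$ is polynomial, so is
$h^wf^3\theta_{iw}$. The expansion is unique, since $\xi$, $\Delta$ and the
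entries of $u$ are algebraically independent. So each
$\Delta^w\theta_{iw}(u)$ is $\Gamma$-invariant, which means that
$\theta_{iw}$ is $\Gamma_1$-invariant. By Lemma~\ref{conductor} we have
$\phi\theta_{iw}\in B$. Now each term of
\[
\Phi P=\sum_{i+w\le3n}a_0^{D+3-i-w-w_0}\cdot(a_0\xi)^i\cdot
(a_0\Delta)^{w+w_0}(\phi\theta_{iw})(u)
\]
lies in $R_{D+3}$.
\qed

\medskip
We combine this with the theorem of Brian\c con and Skoda \cite{BS,LS}, in
the following form. If $\Psi,a_0,\ldots,a_n$ are holomorphic near
$0\in\C^4$, and $|\Psi|\le c\max_i|a_i|^k$ for some constant $c$ and some
$k\ge4$, then the germ $\Psi$ lies in the ideal $(a_0,\ldots,a_n)^{k-3}$.

\begin{Proposition}\label{general}
Let $f$ be stable. Then $S(f)$ contains every multiple $d$ of $e(f)$ with
$d\ge140n$ and $d\ge64n(\rho-2)/\mu$.
\end{Proposition}
\Proof
The integers $d$ for which $nd$ is even and $\Delta^{nd/2}$ is
$\Gamma$-invariant form a group. This group contains $S(f)$, because an
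invariant of degree $d$ is multiplied by $\Delta^{nd/2}$ when $f$ is replaced
by $f\circ g$. So it contains the given $d$.

Put $k=d-D\ge3D$ and $\mu_i=n-2r_i$. Choose coordinates in which $\ell_1$ and
$\ell_2$ are multiples of $y$ and $x$, respectively. Let $y^o$ be the largest
power of $y$ dividing $\Phi_0$, and put $\psi=x^oy^{M-o}$, so that
$(\Phi_0,\psi)_M\ne0$. We claim that for all $i$
\begin{equation}\label{roots}
\mbox{the multiplicity of $\ell_i$ in $\psi$ is at least $(M-k\mu_i)/2$.}
\end{equation}
Let $j$ be the multiplicity of $y$ in the form $h^{w_0}\phi$. Then
$0\le j\le(\rho-2)w_0\le d\mu/2$, and
\[
o=rD-w_0+j=M/2-D\mu/2+j .
\]
For $i=1$ the claim is equivalent to $j\le d\mu/2$. For $i=2$ it follows from
$k\mu_2\ge D\mu$. For $i\ge3$ we have $\mu_i\ge n/3$, so that
$k\mu_i\ge nD\ge M$.

Put $b=(nk-M)/2$, a nonnegative integer, and $\Psi(g)=\Delta^b\psi(v)$,
a polynomial of degree $nk$. We show that $|\Psi|\le c\max|a_i|^k$.
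By homogeneity we may assume $\|g\|=1$. Let $\delta=\|\ell_i\circ g\|$ be the
smallest of the numbers $\|\ell_1\circ g\|,\ldots,\|\ell_\rho\circ g\|$.
The others are bounded away from 0, because any two of the linear forms are
independent. The norm of a product of $n$ linear forms is at least a constant
times the product of their norms, so $\delta^{r_i}=O(\|f\circ g\|)$.
On the other hand $\Delta=O(\delta)$ and $\ell_i(v)=O(\delta)$.
Since $b+(M-k\mu_i)/2=kr_i$, (\ref{roots}) gives $\Psi=O(\delta^{kr_i})$, as
required.

Apply the theorem of Brian\c con and Skoda and take homogeneous parts. This
yields $\Psi=\sum_\alpha a^\alpha P_\alpha$, where the $a^\alpha$ are monomials
of degree $k-3$ in the $a_i$, and the $P_\alpha$ are polynomials of degree
$3n$. Let $\bar\Psi$ be the average of $\Psi$ over $\Gamma$. Averaging the
$P_\alpha$ and using Lemma~\ref{phi}, we find $\Phi\bar\Psi\in R_d$.

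The function $g\mapsto\int_{\SU(2)}(\Phi\Psi)(g\kappa)\,d\kappa$ is a
polynomial of degree $nd$ that is invariant under right multiplication by
$\SL_2$. So it equals $c_0\Delta^{nd/2}$, where $c_0$ is the integral of
$\Phi_0(u)\psi(v)$ over $\SU(2)$. This integral defines an invariant bilinear
form on $V_M$, and it is positive for the pair $x^M,y^M$. Hence $c_0$ is a
nonzero multiple of $(\Phi_0,\psi)_M$, and $c_0\ne0$. As $\Phi$ and
$\Delta^{nd/2}$ are $\Gamma$-invariant, the integral of $\Phi\bar\Psi$ over
$\SU(2)$ is also $c_0$. Thus $d\in S(f)$.
\qed

\section{A root of large multiplicity}
The bound of Proposition~\ref{general} is linear in $n$ unless $\mu$ is small
compared to $\rho$. In this section we assume that $f$ is stable and
\[
\rho-2\ge16\mu .
\]
In particular $\mu\le n/16$. Put $m=n-r$. After a linear substitution we have
\begin{equation}\label{normal}
f=y^rF,\qquad F=x^m+\sum_{j\in E}c_jx^{m-j}y^j,
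\end{equation}
where $\emptyset\ne E\subseteq\{2,\ldots,m\}$ and all $c_j$ are nonzero.
Let $\mon$ be the additive monoid generated by $E$.

Consider a covariant of $V_n$ of degree $d$ and order $l$. In each monomial
of its coefficient of $y^l$ the indices add up to $(nd+l)/2$. So if this
coefficient is nonzero at $f$, then $(d\mu+l)/2\in\mon$. In particular, for
any form of the shape (\ref{normal}),
\begin{equation}\label{necessary}
d\in S(f)\quad\mbox{implies}\quad d\mu/2\in\mon .
\end{equation}
We shall prove a partial converse. Two elementary facts are used repeatedly.
\begin{itemize}
\item[(T)] If $C$ is a form of degree $c$ in which $y$ has multiplicity
$o>c/2$, then $(C,C)_{2(c-o)}$ is a nonzero multiple of $y^{4o-2c}$.
(Only the middle term of the transvectant survives.)
\item[(Z)] Among any $t$ integers there is a nonempty subfamily with sum
divisible by $t$.
\end{itemize}

\begin{Lemma}\label{wronski}
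There is a covariant $\Lambda$ of $V_n$, of degree $d_0\le2n$ and order $l$
with $m\le l\le13\mu n$, such that $\Lambda(f)$ is a nonzero multiple of $y^l$.
\end{Lemma}
\Proof
After removal of their greatest common divisor $f/h$, the derivatives $f_x$ and
$f_y$ have degree $\rho-1>\mu+1$. Hence the $2\mu+4$ products of $f_x$ or $f_y$
with a monomial of degree $\mu+1$ are linearly independent forms of degree
$n+\mu$. Let $C\ne0$ be their Wronskian. The Wronskian is an equivariant map
$\bigwedge^aV_b\to V_{a(b-a+1)}$, so $C$ is the value at $f$ of a covariant of
degree $2\mu+4$ and order $c=(2\mu+4)(n-\mu-3)$.

All the products are divisible by $y^{r-1}$. So the multiplicity of $y$ in $C$
is at least $(2\mu+4)(r-1)=c/2+\mu+2$. Write it as $c/2+\nu$, so that
$\mu+2\le\nu\le(\mu+2)n$. By (T) we obtain a covariant of degree $4\mu+8$
whose value at $f$ is a nonzero multiple of $y^{4\nu}$. Let $\Lambda$ be its
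$\lceil m/4\nu\rceil$-th power. Then $m\le l\le m+4\nu\le13\mu n$ and
$d_0\le m+4\mu+8\le2n$.
\qed

\medskip
Put $j_0=(d_0\mu+l)/2$. Then $j_0\in\mon$ and $j_0\le8\mu n$.

Say that a pair $(\delta,j)$ {\em occurs} if $V_m$ has a covariant $\Theta$
of degree $\delta$ and order $m\delta-2j$ with $\Theta(F)(1,0)\ne0$.
Equivalently, some semi-invariant of degree $\delta$ and weight $j$ is nonzero
at $F$. Here a semi-invariant is a polynomial in the coefficients that is
unchanged by $x\mapsto x+ty$, and the weight of a monomial is the sum of its
indices. The pair $(1,0)$ occurs, and sums of occurring pairs occur.

In the next lemma the forms with an $r$-fold root are viewed as a vector
bundle on $\PP^1$, as in Weyman \cite{We}.

\begin{Lemma}\label{lift}
If $(\delta,j)$ occurs and $\delta\mu-2j=l$, then $\delta+d_0\in S(f)$.
\end{Lemma}
\Proof
Let $\mathcal E\subset V_n\otimes\OO$ be the bundle on $\PP(V_1)$ with fibre
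$\ell^rV_m$ over $\ell$. With $\Theta$ as above, the function
\[
H(\ell,\tilde f)=\Theta(\tilde f/\ell^r)(\ell^\perp)
\qquad(\tilde f\in\ell^rV_m)
\]
is invariant, of degree $\delta$ in $\tilde f$ and of degree
$m\delta-2j-r\delta=l$ in $\ell$. So it is an invariant section of
$S^\delta\mathcal E^*\otimes\OO(l)$, and $H(y,f)\ne0$.

A form is divisible by $\ell^r$ if and only if its $r$ partial derivatives of
order $r-1$ vanish at $\ell^\perp$. These have degree $m+1$, so the kernel
$\mathcal K$ of $V_n^*\otimes\OO\to\mathcal E^*$ is $\OO(-m-1)^{\oplus r}$.
The kernel of $S^\delta V_n^*\otimes\OO(l)\to S^\delta\mathcal E^*\otimes\OO(l)$
is a quotient of $\mathcal K\otimes S^{\delta-1}V_n^*\otimes\OO(l)$.
Since $l\ge m$ and we are on $\PP^1$, its first cohomology vanishes.
Hence $H$ extends to a polynomial of bidegree $(l,\delta)$ on $V_1\times V_n$,
and by reductivity to an invariant one. Write this as
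$\tilde H(\ell^l,\tilde f)$, with $\tilde H$ invariant and linear on $V_l$.
Then $\tilde f\mapsto\tilde H(\Lambda(\tilde f),\tilde f)$ is an invariant of
degree $d_0+\delta$ that is nonzero at $f$.
\qed

\begin{Lemma}\label{occur}
(i) If $j$ is a minimal generator of $\mon$, then $(3,j)$ occurs.

(ii) Some pair $(4,j_1)$ with $4\mu\le j_1\le2m$ occurs.
\end{Lemma}
\Proof
(i) This is a variant of the classical protomorphs. For a form
$\sum\binom mi\alpha_ix^{m-i}y^i$ put $\alpha(z)=\sum\alpha_iz^i/i!$.
The substitution $x\mapsto x+ty$ multiplies $\alpha(z)$ by $e^{tz}$ modulo
$z^{m+1}$. So for $j\le m$ the coefficient of $z^j$ in
$\alpha(z)^2\alpha(-2z)$ is a semi-invariant of degree 3 and weight $j$.
If $j$ is a minimal generator of $\mon$, then $2\le j\le m$, and the only term
that is nonzero at $F$ is $(2+(-2)^j)\alpha_0^2\alpha_j/j!$.

(ii) First we find $s\ge4\mu$ with $(F,F)_s\ne0$. The form $F$ has $\rho-1$
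distinct roots. If it is a nullform, with a root of multiplicity $o>m/2$, then
by (T) we can take $s=2(m-o)\ge2(\rho-2)$.

Otherwise, following Kempf and Ness \cite{KN}, take a vector $F_0\ne0$ of
minimal length in the closure of the orbit of $F$, for an $\SU(2)$-invariant
inner product. Then $\langle YF_0,F_0\rangle=0$ for all
$Y\in\mathfrak{sl}_2$. Normalize the Casimir operator $\Omega$ to act on $V_c$
as $c(c+2)$. On $V_m\otimes V_m$ it is the sum of $\Omega\otimes1$,
$1\otimes\Omega$ and terms $Y\otimes Y'$. So its mean value on
$F_0\otimes F_0$ is $2m(m+2)$. Hence $F_0\otimes F_0$ has a nonzero component
in some $V_c$, $c=2m-2s$, with $c(c+2)\le2m(m+2)$. As $m\ge4$, this implies
$c\le3m/2$, so $s\ge m/4\ge(\rho-1)/4\ge4\mu$. From $(F_0,F_0)_s\ne0$ we get
$(F,F)_s\ne0$.

Now let $o$ be the multiplicity of $y$ in $C=(F,F)_s$. Then $o\le2m-2s$.
In the transvectant $(C,F^2)_o$ exactly one term is nonzero at $(1,0)$.
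So $(4,s+o)$ occurs.
\qed

\begin{Proposition}\label{special}
Let $f$ be stable, with $\rho-2\ge16\mu$. There is a $j_0\in\mon$ with
$j_0\le8\mu n$ such that $S(f)$ contains all integers $d\ge14n$ with
$d\mu/2\in j_0+\mon$.
\end{Proposition}
\Proof
Take $j_0$ as above, and put $j=d\mu/2-j_0$ and $\delta=d-d_0\ge12n$.
Then $\delta\mu-2j=l$, so by Lemma~\ref{lift} it suffices to show that
$(\delta,j)$ occurs. Write $j$ as a sum of minimal generators of $\mon$.
By (Z) we find $j=aj_1+j'$, where $a\ge0$ and $j'$ is a sum of fewer than
$j_1$ minimal generators. Here $4a\le j/\mu\le\delta/2$.
By Lemma~\ref{occur} a pair $(\delta',j)$ occurs with
\[
\delta'\le4a+3j_1\le\delta/2+6n\le\delta .
\]
Add $\delta-\delta'$ copies of $(1,0)$.
\qed

\section{Large degrees}
Put $\epsilon=1$ for odd $n$ and $\epsilon=2$ for even $n$, and let
\[
N(n)=\frac{n^2}{2\epsilon}+1024n .
\]

\begin{Proposition}\label{monoid}
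If $f$ is not a nullform, then $S(f)$ contains all multiples of $e(f)$ that
are at least $N(n)$.
\end{Proposition}
\Proof
By Lemma~\ref{half} we may assume that $f$ is stable. If $\rho-2<16\mu$, then
Proposition~\ref{general} gives all multiples from $1024n$ on.
So let $\rho-2\ge16\mu$, and let $d\ge N(n)$ be a multiple of $e(f)$.
By (\ref{necessary}), $d\mu/2$ is an integer divisible by $\gcd E$.
Since $\mu\ge\epsilon$ and $m=(n+\mu)/2$, we have
\[
d\mu/2-j_0\ge n^2/4+\mu n\ge m^2 .
\]
By (Z), each multiple of $\gcd E$ is congruent modulo $\min E$ to a sum of
fewer than $\min E$ elements of $E$. So all multiples of $\gcd E$ from $m^2$
on lie in $\mon$. Apply Proposition~\ref{special}.
\qed

\begin{Theorem}\label{main}
Let $d_1,\ldots,d_{n-2}$ be integers, all at least $N(n)$. There is a hsop
with these degrees if and only if they satisfy {\rm(D)}.
\end{Theorem}
\Proof
Necessity is \cite[Theorem 3.4]{BDP}. Assume (D) and let $z\ne0$.
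By Proposition~\ref{monoid}, $S(z)$ contains all $d_i$ that are divisible by
$e(z)$, and by Lemma~\ref{fixed} there are at least $\dim X_{e(z)}$ of those.
Apply Lemma~\ref{cover} to the sets $X_{e(z)}$.
\qed

\medskip\noindent
{\bf Example}~
The leading term of $N(n)$ in Proposition~\ref{monoid} is best possible.
Take $m=\lfloor n/2\rfloor+1$ and $f=y^{n-m}(x^m+xy^{m-1}+y^m)$. The roots of
the second factor have multiplicity at most 2. So for large $n$ we have
$\mu=\epsilon$ and $\rho-2\ge16\mu$, and $e(f)=2/\epsilon$ by
Proposition~\ref{special}. But $m^2-3m+1$ is not a sum of terms $m-1$ and $m$.
By (\ref{necessary}), $S(f)$ does not contain
$2(m^2-3m+1)/\epsilon=n^2/(2\epsilon)-O(n)$.

\medskip
For Theorem~\ref{main} we do not know the best constant, but the order is right.

\begin{Proposition}\label{lower}
For $n\ge200$ there are integers $d_1,\ldots,d_{n-2}$, all at least $n^2/100$,
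that satisfy {\rm(D)} and are not the degrees of a hsop.
\end{Proposition}
\Proof
Put $k=\lfloor n/2\rfloor$ and $E=\{k-1,k,k+1\}$. Write $\|a\|$ for the
distance from $a$ to $k\Z$. If $a\in\mon$, then $\|a\|\le a/(k-1)$.
Call $i\in\{2,\ldots,n-1\}$ {\em exceptional} if it lies in $E$ or in
$\{2k-2,2k-1,2k\}$. We claim that each other $i$ has a multiple
$\delta_i\ge k^2/20$ outside $\mon$.

Put $\beta=\|i\|>0$. If $\beta\ge8$ or $i\le7$, then $i/\beta\le k/4$. At most
$k/(2\beta)+1$ consecutive multiples $a$ of $i$ have $\|a\|<k/4$. So there is
a multiple $\delta_i$ with $\|\delta_i\|\ge k/4$ and
\[
k^2/20\le\delta_i\le k^2/20+k^2/8+4k<k(k-1)/4,
\]
and this is not in $\mon$. Otherwise $i=k\pm\beta$ with $2\le\beta\le7$, or
$i=2k-\beta$ with $3\le\beta\le7$. Then $\beta>i/(k-1)$. Take $\delta_i=bi$
with $b=\lfloor k/14\rfloor$. Then $\delta_i\ge k^2/20$ and
$\|\delta_i\|=b\beta>\delta_i/(k-1)$. This proves the claim.

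Put $\delta_i=n!$ for two exceptional $i$, and $\delta_i=\delta_2$ for the
other exceptional $i$. Consider the $n-2$ degrees $2\delta_i/\epsilon$.
They are at least $k^2/20\ge n^2/100$. They satisfy (D). Indeed, an integer
$t\ge3$ divides at most two exceptional numbers. As for $t=2$, all
$\delta_i$ with exceptional $i$ are even, including the one with $i=2k-1$.

Now consider the forms (\ref{normal}) with $m=k+1$ and this $E$, where the
three $c_j$ are allowed to vanish. Here $n-2r=\epsilon$. By (\ref{necessary}),
invariants of the chosen degrees vanish on all these forms, except possibly
the two of degree $2\,n!/\epsilon$. Those two vanish at the nullform $x^my^r$,
so they also have a common zero with $(c_j)\ne0$. There the factor $F$ has at
most four terms, and no root of multiplicity more than 3. So this common zero
is not a nullform, and Hilbert's criterion fails.
\qed

\section{Small degrees}
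By (D), each hsop has an element whose degree is divisible by $n-1$.
So the degrees in the next theorem are of the least possible order.

\begin{Theorem}\label{linear}
Let $K=1024$. For each $n\ge3$ there is a hsop with degrees
\[
K(n+1),~K(n+2),~\ldots,~K(2n-2).
\]
\end{Theorem}
\Proof
These degrees satisfy (D). Since $K$ is even, it suffices to see that for
$t>1$ there are at least $\lfloor(n-1)/t\rfloor$ multiples of $t$ among
$n+1,\ldots,2n-2$. This holds for the $n-1$ consecutive numbers
$n,\ldots,2n-2$, and also for $n+1,\ldots,2n-1$, and $t$ does not divide both
$n$ and $2n-1$.

We apply Lemma~\ref{cover}. Let $z=\pi(f)\ne0$, where $f$ has a closed orbit.
Suppose that $f$ is not stable, or that $\rho-2<16\mu$. By Lemma~\ref{half} or
Proposition~\ref{general}, $S(z)$ contains all of our degrees that are
divisible by $e(z)$. By Lemma~\ref{fixed} the set $X_{e(z)}$ will do for $z$.

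Now let $f$ be stable with $\rho-2\ge16\mu$, and let $r$ and $E$ be as in
(\ref{normal}). Let $U$ be spanned by the monomials $x^{m-j}y^{r+j}$ with
$j\in E\cup\{0\}$. Then $z$ lies in $\overline{\pi(U)}$, which has dimension at
most $|E|$, and there are finitely many such sets. It remains to find $|E|$
of our degrees in $S(f)$.

Put $L=K\mu/2$, take $j_0$ from Proposition~\ref{special}, and let
\[
T=\{i\in\Z\mid Li\in j_0+\mon\}.
\]
Then $T+E\subseteq T$. The image of $\mon$ in $\Z/L\Z$ is a group that contains
$j_0$. So by (Z), $-j_0$ is congruent modulo $L$ to a sum of fewer than $L$
elements of $E$. Hence $T$ has an element that is at most
\[
j_0/L+m\le n/64+17n/32<n .
\]
Adding multiples of $\min E$, we find $i\in T$ with $n-\min E<i\le n$.
For each $j\in E$ we have $i+j\in T$ and $n+1\le i+j\le n+m\le2n-2$.
By Proposition~\ref{special} the $|E|$ degrees $K(i+j)$ lie in $S(f)$.
\qed

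\begin{Corollary}
The nullcone of $V_n$ is defined by invariants of degree less than $2048n$,
and $I$ is generated by invariants of degree less than $1536n^2$.
\end{Corollary}
\Proof
The first statement is Hilbert's criterion. The ring $I$ is Cohen-Macaulay, and
its Poincar\'e series is a rational function of degree at most 0
(Kempf \cite{Ke}). So over the subalgebra generated by a hsop with degrees
$d_i$, it has a basis consisting of elements of degree at most $\sum d_i$.
For the hsop of Theorem~\ref{linear} this sum is $512(n-2)(3n-1)$.
\qed

\end{document}
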